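# Regular black holes: A sharp curvature criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

A black hole is usually called regular if its curvature invariants are bounded, and the seventeen Zakhary-McIntosh invariants are taken as the complete list to be checked. We show that this criterion is insufficient. There is a stationary black hole obeying the dominant energy condition in which all seventeen are bounded, while an invariant of degree six diverges at the center. When this invariant is added to the list, exactly eleven of the eighteen are needed to bound every algebraic curvature invariant of an arbitrary four-dimensional spacetime. The number drops to seven under the null energy condition, and the degree six cannot be lowered. As an application, we obtain necessary and sufficient regularity conditions for rotating metrics generated from a seed with two shape functions.

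## 1 Introduction

Regular black holes (RBHs) are black holes (BHs) without essential singularities. In practice one recognizes them by computing a few curvature invariants and checking that these stay bounded. Since the invariants of a Lorentzian metric are indefinite, it is not evident that a few of them control the rest.

In their review [1], Lan, Yang, Guo and Miao adopt the Zakhary-McIntosh (ZM) invariants $\mathcal I_1,\dots,\mathcal I_{17}$ [2,3] as the criterion of regularity. They ask whether these invariants detect singularities and how many of them are required. They also point out that no general regularity condition is known for rotating metrics whose seed has two shape functions.

Answers are available for special geometries. Torres and Fayos [4] treated Kerr-like metrics with one mass function, using two real and two complex invariants. Hu, Lan and Miao [5] showed that two invariants suffice for spherical metrics with one shape function. Smolić [6] derived inequalities among the ZM invariants for particular Petrov and Segre types. For a general metric one can fall back on a full generating set of invariants, which reaches degree eleven [7].

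Our starting point comes from work on *vanishing* invariants. The set of Carminati, Zakhary and McLenaghan [8] contains a mixed invariant of degree six. Pravda, Pravdová, Coley and Milson [9, Sec. 3.1] observed that its vanishing, together with that of two other mixed invariants, aligns a nilpotent Ricci tensor with a nilpotent Weyl tensor. Our Lemma 2 is a refinement of their observation. To pass from vanishing to boundedness we use minimal vectors [10], a tool applied to curvature tensors by Hervik [11].

The new results are a singular BH that passes the ZM criterion, the exact number and degree of the invariants required, and the regularity conditions for two shape functions.

The paper is organized as follows. In Sec. 2 we state the criterion and prove that it is sufficient. In Sec. 3 we construct singular BHs which show that it cannot be shortened. Sec. 4 deals with rotating metrics, and Sec. 5 gives our conclusions. The invariants are listed in App. A.

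## 2 Criterion of regular black holes

We use the signature $(-+++)$. An *invariant* is a homogeneous polynomial of positive degree in the Riemann tensor that is unchanged by proper orthochronous Lorentz transformations. Covariant derivatives are not included. A list of invariants is a *test* if, on every subset of every four-dimensional spacetime on which its members are bounded, every invariant is bounded. The null and dominant energy conditions (NEC and DEC) refer to the Einstein tensor.

### 2.1 Which invariants have to be checked?

Let $B_{\mu\nu\alpha\beta}$ be the Bel-Robinson tensor, which is quadratic in the Weyl tensor $W$. The ZM invariant $\mathcal I_{15}$ is a multiple of $B_{\mu\nu\alpha\beta}R^{\mu\nu}R^{\alpha\beta}$. We add the invariant of degree six

$$
\mathcal I_{18}=B_{\mu\nu\alpha\beta}R^{\alpha\beta}\,B^{\mu\nu\rho\sigma}R_{\rho\sigma}. \tag{1}
$$

**Theorem 1.**

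(i) *A sublist of $\mathcal I_1,\dots,\mathcal I_{18}$ is a test if and only if it contains*

$$
\mathcal I_1,\ \mathcal I_2,\ \mathcal I_3,\ \mathcal I_4,\ \mathcal I_7,\ \mathcal I_8,\ \mathcal I_9,\ \mathcal I_{10},\ \mathcal I_{15},\ \mathcal I_{18},\ \text{ and one of }\ \mathcal I_5,\ \mathcal I_6. \tag{2}
$$

*There are thus exactly two minimal tests, each with eleven members.*

(ii) *Among spacetimes obeying the NEC, or the DEC, the shortest such tests have seven members. One of them is*

$$
\mathcal I_1,\ \mathcal I_2,\ \mathcal I_3,\ \mathcal I_4,\ \mathcal I_6,\ \mathcal I_{15},\ \mathcal I_{18}. \tag{3}
$$

(iii) *No list of invariants of degree at most five is a test, even among stationary, asymptotically flat BHs obeying the DEC.*

Part (iii) excludes the ZM set and the Carminati-McLenaghan set [12]. A count is meaningful only within a given pool of invariants, since a sum of squares merges any finite test into one scalar. The bound on the degree does not depend on a pool.

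We prove sufficiency in this section and the remaining statements in Sec. 3.

### 2.2 How does vanishing control boundedness?

Let $V$ be the space of algebraic curvature tensors, and let $|X|$ be the Euclidean norm of the components of $X\in V$ in an orthonormal frame. For a subgroup $\mathcal G$ of the proper orthochronous Lorentz group, put

$$
\|X\|_{\mathcal G}=\inf_{\Lambda\in\mathcal G}|\Lambda X| .
$$

We omit the subscript for the whole group. The following argument is standard in real invariant theory [10].

**Lemma 1.** *Let $C\subset V$ be a closed $\mathcal G$-invariant cone, let $P_1,\dots,P_m$ be invariants of degrees $n_i$, and set $\mu=\max_i|P_i|^{1/n_i}$. Suppose that $\|X\|_{\mathcal G}=0$ for every $X\in C$ with $\mu(X)=0$. Then on $C$*

$$
\|X\|_{\mathcal G}\le \mathrm{const}\cdot\mu(X),\qquad |P(X)|\le \mathrm{const}_P\cdot\mu(X)^n \tag{4}
$$

*for every invariant $P$ of degree $n$.*

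*Proof.* The set of $Y\in C$ with $|Y|=1$ and $|\Lambda Y|\ge1$ for all $\Lambda\in\mathcal G$ is compact. By hypothesis $\mu$ has no zero on it, so $\mu\ge\mu_0>0$ there.

Let $\|X\|_{\mathcal G}>0$, and choose $\Lambda_j$ such that $\Lambda_jX$ converges to some $Y$ with $|Y|=\|X\|_{\mathcal G}$. For every $\Lambda$ we have $|\Lambda Y|=\lim|\Lambda\Lambda_jX|\ge|Y|$, so $Y/|Y|$ lies in the compact set. Hence $\mu(X)=\mu(Y)\ge\mu_0\|X\|_{\mathcal G}$.

The second inequality follows from $|P(X)|=|P(\Lambda X)|\le \mathrm{const}_P|\Lambda X|^n$. ∎

### 2.3 Where do the invariants vanish simultaneously?

**Lemma 2.** *If the eleven invariants (2) vanish at $X$, then $\|X\|=0$. The same holds if $X$ obeys the NEC and the seven invariants (3) vanish.*

*Proof.* We treat the Ricci, Weyl and mixed parts in turn.

*Ricci part.* In Lorentzian signature the operator $R^\mu{}_\nu$ has at most one pair of non-real eigenvalues [13, Ch. 5], so it has a real eigenvalue. The invariants $\mathcal I_5,\dots,\mathcal I_8$ are its first four power traces. If $\mathcal I_7=\mathcal I_8=0$, Newton's identities give the characteristic polynomial

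$$
\begin{aligned}
&\Big(\lambda^2-\tfrac14\mathcal I_6\Big)^2+\tfrac1{16}\mathcal I_6^2 &&\text{if }\ \mathcal I_5=0,\\
&\Big(\lambda^2-\tfrac12\mathcal I_5\lambda\Big)^2+\tfrac14\mathcal I_5^2\Big(\lambda-\tfrac13\mathcal I_5\Big)^2+\tfrac1{72}\mathcal I_5^4 &&\text{if }\ \mathcal I_6=0 .
\end{aligned}
$$

In either case a real root exists only if $\mathcal I_5=\mathcal I_6=0$. The Ricci operator is therefore nilpotent.

Suppose it is not zero. The image of its highest nonzero power is totally null, and so is spanned by a null vector $k$ in the kernel. The map induced on the Euclidean space $k^\perp/k$ is symmetric and nilpotent, so it vanishes. Since the trace is zero as well,

$$
R_{\mu\nu}=k_\mu v_\nu+v_\mu k_\nu,\qquad k\cdot v=0. \tag{5}
$$

*Weyl part.* The equations $\mathcal I_1=\dots=\mathcal I_4=0$ say that the Weyl spinor vanishes or has a principal spinor $o$ of multiplicity at least three [13, Ch. 4].

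If the Weyl or Ricci tensor vanishes, or if $k$ is parallel to $o\bar o$, all nonzero components of $X$ have boost weights of one strict sign. A boost then drives $X$ to zero.

*Mixed part.* In the remaining case, choose a spin frame $(o,\iota)$ with $k\propto\iota\bar\iota$. The symmetric spinors

$$
E_-=oo,\qquad E_0=o\iota+\iota o,\qquad E_+=\iota\iota
$$

have $\langle E_-,E_+\rangle=1$ and $\langle E_0,E_0\rangle=-2$ as their only nonzero products. The Weyl and Ricci spinors take the form

$$
\begin{aligned}
\Psi&=p\,E_-\otimes E_-+q\,(E_-\otimes E_0+E_0\otimes E_-),\\
\Phi&=c\,E_+\otimes\bar E_++d\,E_+\otimes\bar E_0+\bar d\,E_0\otimes\bar E_+ ,
\end{aligned} \tag{6}
$$

with $c$ real and $p,q,d$ complex. The operator $\psi$ defined by $\Psi$ acts as

$$
\psi E_+=pE_-+qE_0,\qquad \psi E_0=-2qE_-,\qquad \psi E_-=0 .
$$

Substituting into the expressions of App. A, we find, up to nonzero constant factors,

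$$
\begin{aligned}
(\mathcal I_9,\mathcal I_{10})&=\big(\operatorname{Re}(pd^2),\ \operatorname{Im}(pd^2)\big),\\
\mathcal I_{15}&=c^2|p|^2-8c\operatorname{Re}(dp\bar q)+8|d|^2|q|^2,\\
\mathcal I_{18}&=4c^2|q|^4 .
\end{aligned} \tag{7}
$$

Let all four vanish. If $d\ne0$, the first line gives $p=0$, and the second then gives $q=0$. If $d=0$ and $c\neq0$, the last two lines give $p=q=0$. Thus $\Psi=0$ or $\Phi=0$, and the remaining case cannot occur.

*The NEC.* A pair of non-real Ricci eigenvalues belongs to a timelike plane on whose two null directions $R_{\mu\nu}$ takes opposite signs. Under the NEC all eigenvalues are therefore real, and $\mathcal I_6=0$ alone gives nilpotency.

In Eq. (5), the NEC requires $v\cdot u$ to have one sign for all future null vectors $u$. Hence $v$ is causal, and being orthogonal to $k$ it is parallel to $k$. So $d=0$, and $\mathcal I_9,\mathcal I_{10}$ are not needed. ∎

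We now apply Lemma 1 to $V$ and to the closed cone defined by the NEC. This proves that the lists (2) and (3) are tests, with the pointwise bound (4).

## 3 Singular black holes with bounded invariants

An algebraic gap in a list does not by itself give a counterexample. The curvature of a metric obeys the Bianchi identities, and the listed invariants must stay bounded at every point. We show that every algebraic gap can nevertheless be realized in a BH.

### 3.1 Can any curvature tensor be made to blow up?

**Theorem 2.** *For every $X\in V$ there is a smooth, stationary, asymptotically flat BH, with its center $r=0$ removed, that has the following properties.*

(a) *Every invariant $P$ with $P(X)=0$ is bounded on the whole spacetime and tends to zero as $r\to0$.*

(b) *Every invariant $P$ of degree $n$ with $P(X)\neq0$ diverges as $P(X)\,[\ln\ln(1/r)]^n$ when $r\to0$.*

(c) *Some timelike geodesic reaches $r=0$ in finite proper time.*

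(d) *If $X$ obeys the DEC, the spacetime obeys the DEC everywhere.*

*Proof. Step 1: the background.* We need an RBH that obeys the DEC, strictly so at its center. In suitable units take

$$
g_0=-e^{2\delta}f\,\mathrm dt^2+\frac{\mathrm dr^2}{f}+r^2\mathrm d\Omega^2,\qquad
f=1-\frac{4\pi}{r}\Big(\arctan r-\frac r{1+r^2}\Big).
$$

For $\delta=0$ this is a metric of Dymnikova [14]. It has horizons because $f\to1$ at $0$ and at $\infty$, while $f(1)<0$. We cross them in ingoing coordinates. The density and pressures are

$$
\varrho=\frac1{(1+r^2)^2},\qquad p_r=-\varrho+\frac{f\delta'}{4\pi r},
$$

$$
p_\perp=\frac{r^2-1}{r^2+1}\,\varrho+\frac1{8\pi}\Big[f\Big(\delta''+\delta'^2+\frac{\delta'}r\Big)+\frac32f'\delta'\Big].
$$

Choose $\delta(0)=0$ and $\delta'=\gamma r\chi(r)$. Here $\chi\ge0$ is smooth, equals $1$ near $r=0$, and is supported in the innermost region where $f>0$. For small $\gamma>0$ the DEC holds, for three reasons:

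- $\varrho+p_r\ge0$, and the differences $\varrho-p_r$ and $\varrho-p_\perp$ have positive margins on the support of $\chi$.
- Near $r=0$ the square bracket equals $\gamma(2f+\gamma r^2f+\frac32rf')$. This is positive on an interval independent of $\gamma$, so $\varrho+p_\perp>0$ there.
- On the rest of the support, $\varrho+p_\perp$ has a positive margin.

At the center, $p_r=p_\perp=-1+\gamma/4\pi$ and $\varrho=1$. Let $X_0$ be the curvature there. Its Einstein tensor satisfies

$$
G[X_0](u,v)\ge2\gamma \tag{8}
$$

for all future causal vectors with $u^0=v^0=1$. In Cartesian coordinates $g_0$ is smooth at the center and equals $\eta+O(r^2)$, where $\eta$ is the Minkowski metric.

*Step 2: the deformation.* For $Z\in V$ define the time-independent tensor familiar from Fermi coordinates [15],

$$
h_{00}=-Z_{0i0j}x^ix^j,\qquad h_{0i}=-\tfrac23Z_{0jik}x^jx^k,\qquad h_{ij}=-\tfrac13Z_{ikjl}x^kx^l .
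$$

For constant $Z$, the linearized Riemann tensor of $h[Z]$ is exactly $Z$.

We now let $Z$ vary slowly with $\ell=\varepsilon\ln(1/r)$. Fix smooth functions $\alpha(\ell)\ge0$ and $\beta(\ell)>0$ such that $(\alpha,\beta)=(0,1)$ for $\ell\le1$ and $(\alpha,\beta)=(\ln\ell,\ \ell^{-1/2})$ for $\ell\ge2$. Set

$$
g=g_0+h[Z(\ell)],\qquad Z=\alpha X+(\beta-1)X_0 . \tag{9}
$$

This changes $g_0$ only for $r\le e^{-1/\varepsilon}$. For small $\varepsilon$ this region lies inside the inner horizon, and $g$ is Lorentzian. There

$$
g-\eta=O\big(r^2(1+\alpha)\big),\qquad \partial g=O\big(r(1+\alpha)\big),\qquad \partial^2 g=O(1+\alpha). \tag{10}
$$

Use the orthonormal frame obtained from the coordinate frame by the Gram-Schmidt procedure. The curvature of $g$ differs from $X_0+Z$ by two kinds of terms.

- Terms in which a derivative falls on $Z(\ell)$. Since $\partial\ell=O(\varepsilon/r)$ and $\partial^2\ell=O(\varepsilon/r^2)$, they are $O\big(\varepsilon(|Z'|+|Z''|)\big)=O(\varepsilon/\ell)$.
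- Nonlinear terms, frame corrections, and the variation of the background curvature. By Eq. (10) they are $O\big(r(1+\alpha)^2\big)$. This is also $O(\varepsilon/\ell)$, because $r=e^{-\ell/\varepsilon}\le2\varepsilon^2/\ell^2$.

Therefore

$$
\mathrm{Riem}(g)=\alpha X+\beta X_0+O(\varepsilon/\ell)\qquad(\ell\ge1), \tag{11}
$$

with a constant independent of $\varepsilon$.

*Step 3: the properties.* For an invariant of degree $n$, Eq. (11) gives

$$
P(\mathrm{Riem})=(\ln\ell)^nP(X)+O\big((\ln\ell)^{n-1}\ell^{-1/2}\big)\qquad(\ell\to\infty).
$$

Away from the center the metric is smooth and stationary, and the curvature decays at infinity. This proves (a) and (b).

By Eq. (10), $g$ extends to $r=0$ as a $C^1$ metric. Peano's theorem gives a timelike geodesic that leaves the center with nonzero spatial velocity. Reversing it proves (c).

Finally, if $X$ obeys the DEC, Eqs. (8) and (11) give

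$$
G(u,v)\ge2\gamma\beta-O(\varepsilon/\ell).
$$

This is positive for small $\varepsilon$, because $\beta\ge\mathrm{const}\cdot\ell^{-1/2}$. This proves (d). ∎

### 3.2 What do the Zakhary-McIntosh invariants miss?

Let $X_*$ be the tensor (6) with $R=0$, $p=d=0$ and $qc\ne0$. It consists of a Weyl tensor of Petrov type III and null radiation along the *simple* principal null direction. We choose the sign of $c$ so that the radiation has positive energy. Then $X_*$ obeys the DEC.

The Lorentz transformation $o\to\lambda o$, $\iota\to\lambda^{-1}\iota$ acts on Eq. (6) by

$$
p\to\lambda^4p,\qquad q\to\lambda^2q,\qquad c\to|\lambda|^{-4}c,\qquad d\to\lambda^{-2}d. \tag{12}
$$

Evaluated on $X_*$, an invariant is consequently a multiple of a power of $c|q|^2$, so it vanishes unless its degree is divisible by three.

The first power would require an invariant that is linear in each of $\Psi$, $\bar\Psi$ and $\Phi$. No such invariant exists, because the four symmetric unprimed indices of $\Psi$ cannot be fully contracted with the two of $\Phi$. Thus every invariant of degree at most five vanishes at $X_*$, whereas $\mathcal I_{18}(X_*)\neq0$ by Eq. (7).

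Theorem 2 with $X=X_*$ gives a BH that obeys the DEC and has a scalar curvature singularity. The Kretschmann scalar and all seventeen ZM invariants are bounded on it, and they even tend to zero at the singularity. This proves Theorem 1(iii).

### 3.3 Can the list be shortened?

By Theorem 2, a test cannot vanish at a tensor where some other invariant is nonzero. The following tensors therefore force each entry of the list (2).

| Curvature tensor | Only nonzero members of $\mathcal I_1,\dots,\mathcal I_{18}$ |
|---|---|
| Ricci $=0$ and $(\operatorname{tr}\psi^2,\operatorname{tr}\psi^3)=(1,0)$; $(\mathrm i,0)$; $(0,1)$; $(0,\mathrm i)$ | $\mathcal I_1$; $\mathcal I_2$; $\mathcal I_3$; $\mathcal I_4$ |
| Weyl $=0$, Ricci eigenvalues $\pm2^{-1/4},\ e^{\pm\mathrm i\pi/6}$ | $\mathcal I_5$ and $\mathcal I_6$ |
| Weyl $=0$, Ricci eigenvalues $0,\ 1,\ e^{\pm2\pi\mathrm i/3}$ | $\mathcal I_7$ |
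| Weyl $=0$, Ricci eigenvalues $\pm1,\ \pm\mathrm i$ | $\mathcal I_8$ |
| Eq. (6) with $q=c=0$ and $pd^2=1$; $pd^2=\mathrm i$ | $\mathcal I_9$; $\mathcal I_{10}$ |
| Eq. (6) with $q=d=0$ and $pc\ne0$ | $\mathcal I_{15}$ |
| $X_*$ | $\mathcal I_{18}$ |

The first row exists because the three eigenvalues of $\psi$ are arbitrary complex numbers with zero sum. Each Ricci spectrum is realized by a diagonal spacelike block together with a block $\left(\begin{smallmatrix}x&y\\-y&x\end{smallmatrix}\right)$ on a timelike plane.

The fifth and sixth rows follow from Eqs. (7) and (12) and the degrees listed in App. A:

- In the fifth row, invariants are polynomials in $pd^2$ and its conjugate, so their Ricci degree is twice their Weyl degree. Only $\mathcal I_9$ and $\mathcal I_{10}$ qualify.
- In the sixth row, invariants are polynomials in $c^2|p|^2$. Only $\mathcal I_{11}$, $\mathcal I_{12}$ and $\mathcal I_{15}$ have the right degrees, and the first two have no term containing both $\Psi$ and $\bar\Psi$.

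This proves Theorem 1(i).

The first row obeys the DEC, and so do the last two for the appropriate sign of $c$. They force six invariants under either energy condition. A tensor with zero Weyl part and the Ricci part of dust forces one more, from $\mathcal I_5,\dots,\mathcal I_8$. Together with the sufficiency of the list (3), this proves Theorem 1(ii).

## 4 Regularity of rotating black holes

### 4.1 Which invariants suffice for circular metrics?

A stationary axisymmetric metric is *circular* if $(t,\phi)\to(-t,-\phi)$ is an isometry. Consider a point where the Killing orbit is a non-null surface. Of the orbit plane and its orthogonal plane, one is spacelike and the other timelike. Let $e_1,e_2$ span the former and $e_0,e_3$ the latter.

The Riemann tensor has even rank, so it is invariant under $(e_1,e_2)\to(-e_1,-e_2)$. In the associated null tetrad,

$$
\Psi_1=\Psi_3=\Phi_{01}=\Phi_{12}=0. \tag{13}
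$$

**Proposition 3.** *On a set of such points of a circular spacetime, boundedness of the eight ZM invariants $\mathcal I_1,\dots,\mathcal I_5,\mathcal I_7,\mathcal I_8,\mathcal I_{15}$ implies boundedness of all invariants. It also implies boundedness of the frame components $R_{1212}$, $W_{1212}$ and $W_{0312}$.*

*Proof.* We apply Lemma 1 to the subspace (13), with $\mathcal G$ the boosts of the $(e_0,e_3)$ plane. Suppose the eight invariants vanish.

As in Lemma 2, the Ricci operator is nilpotent. It is also block diagonal, so only $\Phi_{00}$ and $\Phi_{22}$ can survive, and their product is zero.

Since $\operatorname{tr}\psi^2\propto\Psi_0\Psi_4+3\Psi_2^2$ and $\operatorname{tr}\psi^3\propto\Psi_2(\Psi_0\Psi_4-\Psi_2^2)$, we obtain $\Psi_2=\Psi_0\Psi_4=0$.

If surviving Weyl and Ricci components had opposite boost weights, Eq. (7) would give $\mathcal I_{15}\neq0$. Hence $\|X\|_{\mathcal G}=0$, and Lemma 1 applies. The three stated components are unchanged by $\mathcal G$, so they are bounded by a multiple of $\|X\|_{\mathcal G}$. ∎

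The last statement is the useful one. A divergent frame component does not in general imply a divergent invariant, but for these three components it does.

### 4.2 When is a rotating metric with two shape functions regular?

Azreg-Aïnou's version of the Newman-Janis algorithm [16] starts from the seed

$$
\mathrm ds^2=-G(r)\,\mathrm dt^2+\frac{\mathrm dr^2}{F(r)}+H(r)\,\mathrm d\Omega^2 .
$$

For $a\neq0$, put

$$
K=H\sqrt{F/G},\quad D=FH,\quad \Delta=a^2+D,\quad y=a\cos\theta,\quad Y=a^2-y^2,\quad \rho^2=K+y^2 .
$$

The rotating metric is $g=\Sigma\,\hat g$, where $\hat g$ has the orthonormal coframe

$$
\begin{aligned}
e^0&=\frac{\sqrt\Delta}{\rho^2}\Big(\mathrm dt-\frac Ya\,\mathrm d\phi\Big), & e^1&=\frac{\mathrm dr}{\sqrt\Delta},\\
e^3&=\frac{\sqrt Y}{\rho^2}\Big(\mathrm dt-\frac{K+a^2}a\,\mathrm d\phi\Big), & e^2&=\frac{\mathrm dy}{\sqrt Y}.
\end{aligned} \tag{14}
$$

The algorithm leaves the positive function $\Sigma(r,y)$, called $\Psi$ in Refs. [1,16], undetermined. The usual choice is $\Sigma=H+y^2$.

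We assume that $H/r^2$ and $K/r^2$ are smooth and positive up to $r=0$, and that $D$ is smooth with $D(0)=0$. This allows both regular and Schwarzschild-like centers. The ring is $r=y=0$. We study it from the side $r>0$ and write $s=\sqrt{r^2+y^2}$.

**Theorem 4.**

(a) *Let $\Sigma$ be any smooth positive function with $\Sigma=O(s^2)$. If all invariants of $g$ are bounded near the ring, then*

$$
K=r^2+O(r^6),\qquad D=r^2+O(r^4). \tag{15}
$$

(b) *Let $\Sigma=N(r)+y^2$, with $N/r^2$ smooth and positive up to $r=0$. All invariants are bounded near the ring if and only if Eq. (15) holds and $N=r^2+O(r^6)$.*

*In particular, the usual choice $N=H$ gives bounded invariants if and only if*

$$
H=r^2+O(r^6),\qquad F=1+O(r^2),\qquad F/G=1+O(r^4). \tag{16}
$$

*Proof. Step 1: two Weyl components.* Differentiating Eq. (14) gives $\mathrm de^1=\mathrm de^2=0$ and

$$
\mathrm de^0=u\,e^1\wedge e^0-2w\,e^2\wedge e^3,\qquad \mathrm de^3=z\,e^2\wedge e^3-2v\,e^1\wedge e^0, \tag{17}
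$$

where

$$
u=\frac{\Delta'}{2\sqrt\Delta}-\frac{\sqrt\Delta K'}{\rho^2},\quad v=\frac{\sqrt YK'}{2\rho^2},\quad w=\frac{y\sqrt\Delta}{\rho^2},\quad z=-\frac y{\sqrt Y}-\frac{2y\sqrt Y}{\rho^2}.
$$

For $\hat g$, both the $(r,y)$ surfaces and the Killing orbits are flat. In the basis $(e_0,e_3)$, the shape operators of the orbits along $e_1$ and $e_2$ are

$$
S_1=\begin{pmatrix}u&v\\-v&0\end{pmatrix},\qquad S_2=\begin{pmatrix}0&-w\\w&z\end{pmatrix}.
$$

The Gauss equation gives the sectional curvature of the orbit plane, $\kappa=-v^2-w^2$. The Riccati equation gives the sum of the four mixed sectional curvatures,

$$
m=-\sum_{i=1,2}\big[e_i(\operatorname{tr}S_i)+\operatorname{tr}S_i^2\big].
$$

Removing the Ricci part yields $\hat W_{1212}=(2\kappa-m)/6$. The Ricci equation gives $\hat W_{0312}=\pm[S_1,S_2]^0{}_3=\pm(vz-uw)$.

Under $\hat g\to\Sigma\hat g$, frame components of the Weyl tensor are divided by $\Sigma$. With $E=D-K$ and $\nabla^2=\partial_r^2+\partial_y^2$, we obtain

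$$
\pm2\Sigma\,W_{0312}=\frac y{\rho^2}\Big(\frac{2K'E}{\rho^2}-E'\Big), \tag{18}
$$

$$
6\Sigma\,W_{1212}=e_1(u)+u^2+e_2(z)+z^2-4v^2-4w^2=-a^2\nabla^2\ln\rho^2+\mathcal C, \tag{19}
$$

where

$$
\mathcal C=\frac{D''}2-1-\frac{DK''+\frac32D'K'-8y^2}{\rho^2}+\frac{(2D+y^2)K'^2-4y^2(D+2y^2)}{\rho^4}.
$$

Note that $\mathcal C=0$ when $D=K=r^2$. For the Kerr metric, Eqs. (18) and (19) reproduce, up to signs, the imaginary and real parts of $M/(r-\mathrm iy)^3$.

*Step 2: proof of (a).* By Proposition 3, the right-hand sides of Eqs. (18) and (19) must be $O(s^2)$. Write $K=kr^2+O(r^3)$.

Suppose $E=br^j+O(r^{j+1})$ with $b\ne0$ and $1\le j\le3$. The leading term of Eq. (18) is then

$$
b\,yr^{j-1}\,\frac{(4-j)kr^2-jy^2}{(kr^2+y^2)^2}.
$$

This is a nonzero homogeneous function of degree $j-2<2$, which is impossible. Hence $E=O(r^4)$.

It follows that $D=O(r^2)$ and that $\mathcal C$ is bounded. As $r\to0$ at fixed $y$, the function $\nabla^2\ln\rho^2$ tends to $2(k-1)/y^2$. Equation (19) therefore forces $k=1$.

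Next suppose $K=r^2+br^n+O(r^{n+1})$ with $b\neq0$ and $3\le n\le5$. Since $\nabla^2\ln s^2=0$,

$$
\nabla^2\ln\rho^2=b(n-1)\,r^{n-2}\,\frac{(n-4)r^2+ny^2}{s^4}+O(s^{n-3}). \tag{20}
$$

The first term is nonzero and homogeneous of degree $n-4<2$. Both $D$ and $K$ differ from $r^2$ by $O(r^{\min(n,4)})$, so $\mathcal C=O(s^{\min(n,4)-2})=o(s^{n-4})$. It cannot cancel that term, and we have a contradiction. This proves Eq. (15).

*Step 3: necessity in (b).* The $(r,y)$ surfaces are totally geodesic, so $R_{1212}$ is their Gaussian curvature:

$$
-2\Sigma R_{1212}=a^2\nabla^2\ln\Sigma+\Big(D\partial_r^2+\tfrac12D'\partial_r-y^2\partial_y^2-y\partial_y\Big)\ln\Sigma. \tag{21}
$$

By Proposition 3 this must be $O(s^2)$. The last term is bounded, and it vanishes when $D=N=r^2$. The argument used for Eq. (19) now applies with $N$ in place of $K$ and this term in place of $\mathcal C$. It gives $N=r^2+O(r^6)$.

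*Step 4: sufficiency in (b).* Let $\tilde g$ be the metric obtained by replacing $K$ and $N$ by $r^2$ while keeping $\Delta$. It is Kerr-like, with mass function $\mathcal M=(r^2-D)/2r=O(r^3)$.

By Ref. [4, Secs. 2 and 3], the only nonzero curvature scalars of $\tilde g$ in its principal tetrad are $\Psi_2$, $\Phi_{11}$ and $R$. Each is a combination of $\mathcal M/s^3$, $\mathcal M'/s^2$ and $\mathcal M''/s$ with bounded coefficients. The curvature components of $\tilde g$ in its coframe $\sqrt\Sigma\,e^a$ are therefore bounded.

By Eq. (17), the structure functions of the coframe $\sqrt\Sigma\,e^a$ are $\Sigma^{-1/2}$ times constant linear combinations of

$$
u,\quad v,\quad w,\quad z,\quad \sqrt\Delta\,N'/\Sigma,\quad \sqrt Y\,y/\Sigma .
$$

Both $\Sigma$ and $\rho^2$ equal $s^2(1+O(s^4))$, and these expansions may be differentiated. This gives the following orders.

| Quantity | Size | Difference between $g$ and $\tilde g$ |
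|---|---|---|
| Structure functions | $O(s^{-2})$ | $O(s^2)$ |
| Their derivatives in $r$ and $y$ | $O(s^{-3})$ | $O(s)$ |
| Coefficients of $\partial_r,\partial_y$ in the frame vectors | $O(s^{-1})$ | $O(s^3)$ |

Curvature components are sums of frame derivatives of structure functions and products of two structure functions. They therefore differ by $O(1)$ between the two metrics. So the components for $g$ are bounded, and so is every invariant. ∎

### 4.3 Which regular seeds remain regular after rotation?

Consider first the seed $-f\,\mathrm dt^2+A^2\mathrm dr^2/f+r^2\mathrm d\Omega^2$ with $A>0$. Equation (16) becomes

$$
f=1+O(r^2),\qquad A=1+O(r^4). \tag{22}
$$

For $A\equiv1$ this is the condition of Torres and Fayos [4]. For the seed $-f\,\mathrm d t^2+\mathrm d\xi^2/f+r(\xi)^2\mathrm d\Omega^2$, with the algorithm applied in the coordinate $\xi$, it becomes

$$
f=1+O(\xi^2),\qquad r(\xi)=\xi+O(\xi^5).
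$$

These conditions are strictly stronger than regularity of the seed. If $f$ and $A$ are smooth and even, with $f(0)=A(0)^2$, the static center is smooth for any $A(0)>0$ and any $A''(0)$. By Theorem 4(a), the rotating metric has an unbounded invariant at the ring if $A(0)\neq1$, which is a central time delay. The same happens if $A''(0)\neq0$, which means $\varrho+p_r\ne0$ at the center. No choice of $\Sigma=O(s^2)$ repairs either failure. A divergence caused by a time delay was found earlier for a modified Hayward metric by De Lorenzo, Giusti and Speziale [17].

Conversely, Eq. (15) is the only obstruction. When it holds, the choice

$$
N=K+(H-K)\,\frac{r^4}{r^4+a^4}
$$

satisfies Theorem 4(b) and tends to $H$ as $a\to0$, as the algorithm requires.

## 5 Conclusion and outlook

The ZM invariants do not detect every scalar curvature singularity, even in a stationary BH that obeys the DEC. Ten of them together with $\mathcal I_{18}$ detect every unbounded algebraic invariant in four dimensions, and neither the number nor the degree can be reduced. For circular metrics eight ZM invariants suffice. This leads to the explicit conditions (16) for rotating metrics with two shape functions.

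Our results concern invariants without covariant derivatives. They do not decide geodesic completeness, as the Taub-NUT example discussed in Ref. [1] shows. Invariants with derivatives can also diverge at a ring where all algebraic invariants are bounded [18].

Two questions remain. First, the singularity in Theorem 2 is weak, since the metric extends as a $C^1$ tensor, and its matter is defined through Einstein's equations. We do not know whether a strong singularity, or one produced by a standard matter model, can escape the ZM invariants. Second, we have not shown that eight is the minimum for circular metrics.

## A The curvature invariants

We number the ZM invariants as in Refs. [1,3]. The Weyl spinor defines a symmetric trace-free operator $\psi:\varphi_{AB}\mapsto\Psi_{AB}{}^{CD}\varphi_{CD}$ on symmetric spinors. The trace-free Ricci spinor $\Phi$ lies in the tensor product of this space with its conjugate, and the Bel-Robinson tensor acts on $\Phi$ as a multiple of $\psi\otimes\bar\psi$. Brackets denote full contraction. Constant factors are omitted, and a pair of invariants stands for the real and imaginary parts of one expression.

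| Invariant | Expression | Weyl degree | Ricci degree |
|---|---|---|---|
| $\mathcal I_1,\mathcal I_2$ | $\operatorname{tr}\psi^2$ | 2 | 0 |
| $\mathcal I_3,\mathcal I_4$ | $\operatorname{tr}\psi^3$ | 3 | 0 |
| $\mathcal I_{4+n}$, $n=1,\dots,4$ | $\operatorname{tr}(\mathrm{Ric}^n)$ | 0 | $n$ |
| $\mathcal I_9,\mathcal I_{10}$ | $\langle\Phi,(\psi\otimes1)\Phi\rangle$ | 1 | 2 |
| $\mathcal I_{11},\mathcal I_{12}$ | $\langle\Phi,(\psi^2\otimes1)\Phi\rangle$ | 2 | 2 |
| $\mathcal I_{13},\mathcal I_{14}$ | $(W+\mathrm iW^*)_{\mu\nu\alpha\beta}(\mathrm{Ric}^2)^{\mu\alpha}(\mathrm{Ric}^2)^{\nu\beta}$ | 1 | 4 |
| $\mathcal I_{15}$ | $\langle\Phi,(\psi\otimes\bar\psi)\Phi\rangle$ | 2 | 2 |
| $\mathcal I_{16},\mathcal I_{17}$ | $\langle\Phi,(\psi^2\otimes\bar\psi)\Phi\rangle$ | 3 | 2 |
| $\mathcal I_{18}$ | $\langle\Phi,(\psi^2\otimes\bar\psi^2)\Phi\rangle$ | 4 | 2 |

For $\mathcal I_{13},\mathcal I_{14},\mathcal I_{16}$ and $\mathcal I_{17}$, the proofs use only the two degrees.
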